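\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{A degenerate chemotaxis system with flux limitation:\\ Blow-up by shrinking balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider positive radial solutions of the flux-limited Keller-Segel system
\[
  \left\{\begin{array}{l}
  \displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
  -\chi\,\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),\\[3mm]
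  0=\Delta v-\mu+u,
  \end{array}\right.
  \qquad\qquad(\star)
\]
in a ball $\Omega\subset\R^n$ with no-flux boundary conditions, where $\mu$ is the mean value of $u$.
For $\chi>1$, Bellomo and Winkler obtained finite-time blow-up in $(\star)$ by comparison with a
subsolution composed of three pieces.

\smallskip\noindent
We give a short proof that needs neither a subsolution nor a comparison principle.
Since diffusion in $(\star)$ moves cells at speed less than $1$, a suitable ball can shrink to a point
at constant speed without losing mass. This yields an explicit blow-up criterion and a bound for the blow-up time.
The criterion can be met at every mass level if $n\ge2$, and at every mass level above
$2/\sqrt{\chi^2-1}$ if $n=1$. We also show that the latter threshold is exact: the value
$1/\sqrt{\chi^2-1}$ in the original statement has to be read as the mass on one half of the interval.
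\end{abstract}

\section{Introduction}

\noindent{\bf Keller-Segel systems with limited fluxes.}\quad
In the model of Keller and Segel \cite{KS}, cells of density $u$ diffuse and drift up the gradient of a
signal $v$ which they produce themselves. Neither motion is subject to any bound on its speed.
Variants in which both velocities saturate were derived from kinetic models in \cite{BBNS}.
We study the parabolic-elliptic prototype introduced in \cite{BW1},
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
  -\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big), & x\in\Omega,\ t>0,\\[3mm]
  0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\[2mm]
  \Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}-\chi\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big)\cdot\nu=0,
  & x\in\partial\Omega,\ t>0,\\[3mm]
  u(x,0)=u_0(x), & x\in\Omega.
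  \end{array}\right.
\end{equation}
Throughout, $\Omega=B_R(0)\subset\R^n$ with $n\ge1$ and $R>0$, $\chi$ is positive,
$\mu:=\frac1{|\Omega|}\io u_0$, and
\begin{equation}\label{init}
  u_0\in C^3(\bar\Omega)\ \mbox{ is radial, }\quad u_0>0\ \mbox{ in }\bar\Omega,
  \quad \frac{\partial u_0}{\partial\nu}=0\ \mbox{ on }\partial\Omega.
\end{equation}

\topic{Blow-up with and without flux limitation.}
The classical Keller-Segel system has solutions blowing up in finite time when $n\ge2$
(\cite{JL}, \cite{HV}, \cite{W13}), but not when $n=1$ (\cite{OY}).
If only the chemotactic flux is limited, the occurrence of radial blow-up is governed by a critical exponent
in the limiter (\cite{W22}; see \cite{ZL} for a recent variant).

For \eqref{0}, finite-time blow-up was discovered by Bellomo and Winkler \cite{BW2}.
They pass to a doubly degenerate parabolic equation for the accumulated mass, construct a subsolution with two
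moving interfaces, verify the subsolution property in the three resulting regions, and prove a comparison
principle for nonsmooth functions. The dimensions $n=1$ and $n\ge2$ are treated separately.
Chiyoda, Mizukami and Yokota \cite{CMY} extended this scheme to fluxes containing powers of $u$.
We are not aware of any other proof.

\topic{Main results: A direct proof of blow-up.}
We first recall the local theory from \cite[Theorem 1.1]{BW1}. It defines the solution under discussion,
both here and in \cite{BW2}, and it is the only result that we use without proof.

\begin{theoA}
For each $u_0$ as in \eqref{init} there are $\tm\in(0,\infty]$ and a classical solution $(u,v)$ of
\eqref{0} in $\Omega\times(0,\tm)$ whose components $u\in C^{2,1}(\bar\Omega\times[0,\tm))$ and
$v\in C^{2,0}(\bar\Omega\times[0,\tm))$ are positive and radial. It is unique, up to adding a function of $t$ to $v$.
If $\tm<\infty$, then
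\begin{equation}\label{bu}
  \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
\end{equation}
\end{theoA}

For orientation we also recall \cite[Theorem 1.2]{BW1}, writing
\[
  m_c:=\frac{1}{\sqrt{\chi^2-1}}\quad\mbox{if }\chi>1,\qquad m_c:=\infty\quad\mbox{if }\chi\le1.
\]

\begin{theoB}
The solution from Theorem A is global and bounded if $n\ge2$ and $\chi<1$, and also if $n=1$ and $\io u_0<m_c$.
\end{theoB}

Our goal is a short proof of the complementary result \cite[Theorem 1.1]{BW2}, in the following form.

\begin{theo}\label{main}
Let $\chi>1$ and
\begin{equation}\label{m}
  \left\{\begin{array}{ll}
  m>2m_c & \mbox{if } n=1,\\[1mm]
  m>0 & \mbox{if } n\ge2.
  \end{array}\right.
\end{equation}
Then one can find a nondecreasing $M\in C^0([0,R])$, with $M(R)\le m$ and
$\sup_{r\in(0,R)}\frac{M(r)}{|B_r(0)|}<\infty$, which has the following property.
If $u_0$ satisfies \eqref{init} and
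\begin{equation}\label{conc}
  \io u_0=m \qquad\mbox{and}\qquad \int_{B_r(0)}u_0\ge M(r)\quad\mbox{for all } r\in[0,R],
\end{equation}
then $\tm<\infty$ and \eqref{bu} holds. Moreover, there exist $u_0\in C^\infty(\bar\Omega)$ satisfying
\eqref{init} and \eqref{conc}.
\end{theo}

This differs from the wording in \cite{BW2} at two places, and both changes are necessary.
First, we state the hypothesis $\io u_0=m$, which is used tacitly in \cite{BW2} and appears in
\cite[Theorem 1.1]{CMY}. Without it, the constant equilibrium $\|u_0\|_{L^\infty(\Omega)}$ would be
admissible whenever $u_0$ is.

Second, for $n=1$ the condition printed in \cite{BW2} is $m>m_c$. If $m$ is read as the mass
$\int_0^Ru_0$ on half of $\Omega=(-R,R)$, that is precisely \eqref{m}.
The proof of \cite[Lemma 3.10]{BW2} in effect uses this reading, since it replaces the measure $\omega_1=2$ of the
unit sphere in $\R$ by $1$. If $m$ is the total mass, the printed assertion is false for $m_c<m\le2m_c$:

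\begin{prop}\label{bdd}
Let $n=1$ and $\chi>1$, and let $u_0$ satisfy \eqref{init} and $\io u_0\le2m_c$.
Then $\tm=\infty$, and $u$ is bounded in $\Omega\times(0,\infty)$.
\end{prop}

Hence for $\chi>1$, Theorem \ref{main} covers every dimension and every mass for which its conclusion is true.

\topic{Plan of the paper.}
As in \cite{JL} and \cite{BW2}, we work with the mass $w(r,t)$ contained in $B_r(0)$.
The diffusive velocity in \eqref{0} has modulus less than $1$. Replacing it by its worst possible value
removes all second derivatives and leaves a first-order inequality for $w$ (Section \ref{s2}).
We evaluate this inequality along one straight line $r=r_0-ct$. If the inward chemotactic drift initially exceeds $1$
at $r_0$, then for a suitable $c>0$ the ball of radius $r_0-ct$ cannot lose mass (Section \ref{s3}).
Theorem \ref{main} follows in Section \ref{s4}.
The appendix proves Proposition \ref{bdd} and plays no part in the blow-up proof.

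The speed bound itself is well known. It underlies the finite propagation speed of the relativistic heat equation
(\cite{ACMM}), and in \cite[Lemma 3.6]{BW2} it is applied to the subsolution in one of the three regions.
Following particle paths to a collapse is likewise familiar from aggregation equations without diffusion
(\cite{BCL}). The simplification here comes from applying the bound to the solution itself,
which makes an argument of that kind available for \eqref{0}.

\section{A first-order inequality for the mass accumulation function}\label{s2}

From now on, $u_0$ satisfies \eqref{init} and $(u,v)$ is the solution from Theorem A, regarded as a function
of $r=|x|$ and $t$. Let $\omega_n:=n|B_1(0)|$ be the measure of the unit sphere, and put
\[
  w(r,t):=\int_{B_r(0)}u(x,t)\,dx,\qquad
  g(\xi):=\frac{\xi}{\sqrt{1+\xi^2}},\qquad
  h(r,y):=\frac{y}{\omega_nr^{n-1}}-\frac{\mu r}{n}.
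\]
The function $g$ is odd and strictly increasing with $|g|<1$, and $\chi g(m_c)=1$ if $\chi>1$.
For $r>0$ and $y\ge0$, the function $h$ increases with $y$ and decreases with $r$.

\begin{lem}\label{ineq}
In $(0,R)\times[0,\tm)$, the function $w$ is continuously differentiable and satisfies $w_r>0$ and
\begin{equation}\label{w}
  w_t>\Big\{\chi g\big(h(r,w)\big)-1\Big\}\cdot w_r.
\end{equation}
\end{lem}

\begin{proof}
The regularity of $w$ follows from that of $u$, and $w_r=\omega_nr^{n-1}u>0$.
Integrating the first two equations in \eqref{0} over $B_r(0)$ gives
\[
  w_t=\Big\{g\Big(\frac{u_r}{u}\Big)+\chi g(-v_r)\Big\}\cdot w_r
  \qquad\mbox{and}\qquad -v_r=h(r,w)
\]
for $t>0$, and by continuity also for $t=0$. Since $g(\frac{u_r}{u})>-1$, this implies \eqref{w}.
\end{proof}

\section{Mass in shrinking balls}\label{s3}

The following criterion is the main step. It involves the initial data only through $\mu$ and the mass in a single ball.

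\begin{lem}\label{crit}
Let $\chi>1$, and suppose that for some $r_0\in(0,R)$,
\begin{equation}\label{a}
  a:=\frac{1}{\omega_nr_0^{n-1}}\int_{B_{r_0}(0)}u_0-\frac{\mu r_0}{n}>m_c.
\end{equation}
Then $c:=\chi g(a)-1$ is positive, and $\tm\le\frac{r_0}{c}$.
\end{lem}

\begin{proof}
We have $c>\chi g(m_c)-1=0$. Let $T:=\min\{\tm,\frac{r_0}{c}\}$ and
\[
  y(t):=w(r_0-ct,t),\qquad t\in[0,T).
\]
At any time $t$ with $y(t)\ge y(0)$, the monotonicity of $h$ gives
$h(r_0-ct,y(t))\ge h(r_0,y(0))=a$, so that by Lemma \ref{ineq},
\[
  y'(t)=w_t-cw_r>\big\{\chi g(a)-1-c\big\}\cdot w_r=0.
\]
Consequently,
\begin{equation}\label{y}
  \int_{B_{r_0-ct}(0)}u(x,t)\,dx=y(t)\ge y(0)>0\qquad\mbox{for all } t\in[0,T).
\end{equation}
Indeed, if $y(t_1)<y(0)$ for some $t_1$, then at the last time $t_0\in[0,t_1)$ with $y(t_0)\ge y(0)$
we would have $y'(t_0)\le0$.

If $\tm>\frac{r_0}{c}$, then $u$ is bounded on $\bar\Omega\times[0,\frac{r_0}{c}]$. The integral in
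\eqref{y} then tends to $0$ as $t\nearrow\frac{r_0}{c}$, which is a contradiction.
\end{proof}

\section{Finite-time blow-up. Proof of Theorem \ref{main}}\label{s4}

It remains to see that \eqref{a} can be achieved with the prescribed mass.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=\frac{m}{|\Omega|}$, and fix $m_0\in(0,m)$, with $m_0>2m_c$ if $n=1$.
As $r\searrow0$, the number $h(r,m_0)$ tends to $\infty$ if $n\ge2$, and to $\frac{m_0}{2}>m_c$ if $n=1$.
We can therefore pick $r_0\in(0,R)$ with $h(r_0,m_0)>m_c$. The function
\[
  M(r):=m_0\cdot\min\Big\{\frac{r^n}{r_0^n},\,1\Big\},\qquad r\in[0,R],
\]
is continuous and nondecreasing, $M(R)<m$, and $M(r)/|B_r(0)|$ is bounded.
If $u_0$ satisfies \eqref{init} and \eqref{conc}, then $\int_{B_{r_0}(0)}u_0\ge m_0$, and so \eqref{a} holds.
Lemma \ref{crit} gives $\tm<\infty$, and Theorem A gives \eqref{bu}.

To exhibit such data, take a nonnegative, radial and radially nonincreasing
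$\psi\in C_0^\infty(B_{r_0}(0))$ with $\int\psi=1$, and let
\[
  u_0:=\frac{m-m_0}{|\Omega|}+m_0\psi.
\]
This smooth function satisfies \eqref{init} and has mass $m$. The mean value of $\psi$ over $B_r(0)$ does not
increase with $r$, so $\int_{B_r(0)}\psi\ge\min\{r^n/r_0^n,1\}$. This proves \eqref{conc}.
\end{proof}

\begin{rem}
When $n=1$, blow-up does occur at every total mass $m>m_c$ if the data need not be even.
Apply Theorem \ref{main} on $(-2R,2R)$ with mass $2m$, restrict the solution to $(0,2R)$, and translate it to $\Omega$.
The flux vanishes at the centre of symmetry and $\mu$ is unchanged. We thus obtain a positive classical solution
of \eqref{0} with mass $m$ which becomes unbounded in finite time.
\end{rem}

\section{Appendix: Boundedness below the one-dimensional threshold}

We use Kruzhkov's two-point maximum principle (\cite{K}; see also \cite{AC}) to bound the mass
of an interval in terms of its length.

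\begin{proof}[Proof of Proposition \ref{bdd}]
Let $m:=\io u_0\le 2m_c$ and $F:=u\cdot\{g(\frac{u_r}{u})-\chi g(v_r)\}$.
Then $u_t=F_r$, and $F(0,t)=F(R,t)=0$ by symmetry and the boundary condition. In particular,
$\int_0^Ru(r,t)\,dr=\frac m2=\mu R$ for all $t\in[0,\tm)$.

We fix $L$ so large that
\begin{equation}\label{L}
  mL\ge2\|u_0\|_{L^\infty(\Omega)},\qquad
  \theta:=1-\frac1{4RL}>0\qquad\mbox{and}\qquad\chi g(\theta m_c)<g(L).
\end{equation}
This is possible because, as $L\to\infty$, we have $L(1-g(L))\to0$, whereas
$L(1-\chi g(\theta m_c))\to\frac{\chi m_cg'(m_c)}{4R}>0$.
By Theorem A, it suffices to show that $u<2mL$ in $[0,R]\times[0,\tm)$.

Suppose not, and let $T\in(0,\tm)$ be the first time at which $\max u(\cdot,T)=2mL$.
For $t\le T$ we then have $\mu=\frac{m}{2R}\ge\frac{u}{4RL}$, that is, $u-\mu\le\theta u$. Since
\[
  -v_r(r,t)=\int_0^r(u-\mu)\qquad\mbox{and}\qquad v_r(r,t)=\int_r^R(u-\mu),
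\]
it follows that $|v_r|\le\frac{\theta m}{2}\le\theta m_c$. By \eqref{L},
\begin{equation}\label{drift}
  \chi|g(v_r)|<g(L)\qquad\mbox{in }[0,R]\times[0,T].
\end{equation}
Now let $\phi(d):=m(1-e^{-Ld})$, so that $\phi''=-L\phi'$, and consider
\[
  z(r,s,t):=\int_r^su(\rho,t)\,d\rho-\phi(s-r),\qquad 0\le r\le s\le R,\quad 0\le t\le T.
\]
Because $\phi(d)\ge\frac m2\min\{Ld,1\}$, the first inequality in \eqref{L} and $\int_0^Ru_0=\frac m2$
give $z\le0$ at $t=0$. Moreover, $z(r,r,t)=0$ and $z(0,R,t)=z(0,R,0)\le0$.
A positive maximum of $z$ would therefore be attained at a point with $t>0$, $r<s$ and $(r,s)\ne(0,R)$,
and there $z_t\ge0$. At this point we observe the following.
\begin{itemize}
\item If $s<R$, then $z_s=0$ and $z_{ss}\le0$. Thus $u(s,t)=\phi'(s-r)$ and
$u_r(s,t)\le\phi''(s-r)=-Lu(s,t)$, so $F(s,t)<0$ by \eqref{drift}.
\item If $r>0$, then $z_r=0$ and $z_{rr}\le0$. Thus $u(r,t)=\phi'(s-r)$ and
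$u_r(r,t)\ge-\phi''(s-r)=Lu(r,t)$, so $F(r,t)>0$ by \eqref{drift}.
\end{itemize}
At least one of these cases occurs, and $F$ vanishes at $0$ and at $R$. Hence $z_t=F(s,t)-F(r,t)<0$,
which is impossible.

We conclude that $z\le0$. Dividing by $s-r$ and letting $s\searrow r$, we obtain
$u(\cdot,T)\le\phi'(0)=mL$, contrary to the choice of $T$.
\end{proof}

\end{document}
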